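# Poisson generators for the real coordinate rings of adjoint quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real coordinate ring of the adjoint quotient of a complexified compact Lie group is a Poisson algebra. According to a theorem stated by Huebschmann, for $\mathrm U(n)$, $\mathrm{SU}(n)$, $\mathrm{Sp}(n)$, $\mathrm{SO}(2n+1)$ and $G_2$ it is generated by the real and imaginary parts of the fundamental characters. We give a short proof for the unitary and special unitary groups and in rank one, where single brackets already suffice. For all the remaining groups on the list we show that the statement is false, and that it becomes true when one explicit function is added. The statement also fails for $E_6$, $E_7$ and $E_8$.

## Introduction

Let $K$ be a compact connected Lie group with a bi-invariant metric, $T$ a maximal torus, and $W$ the Weyl group. Symplectic reduction of $\mathrm T^*K$ at zero momentum, relative to conjugation, leads to the *adjoint quotient* $T^{\mathbb C}/W$. The fundamental characters generate the complex coordinate ring of this space. The *real* coordinate ring
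$$\mathbb R[T^{\mathbb C}/W]=\mathbb R[T^{\mathbb C}]^W$$
also contains invariants that mix holomorphic and antiholomorphic variables, and it carries the reduced Poisson bracket. The theorem in the introduction of Huebschmann's paper [5] asserts that, for $K=\mathrm U(n)$, $\mathrm{SU}(n)$, $\mathrm{Sp}(n)$, $\mathrm{SO}(2n+1)$, $G_2$, the real and imaginary parts of the fundamental characters generate this Poisson algebra.

That assertion cannot be proved in full, since it is false for three of the five families. We decide it for every group on the list and repair it where it fails. For the last three families, let $z_j^{\pm1}$ be the non-trivial weights of the defining representation, viewed as functions on $T^{\mathbb C}$, and let
$$\nu=\sum_j\left(|z_j|^2+|z_j|^{-2}\right)\in\mathbb R[T^{\mathbb C}/W].$$

**Theorem.** *Let $\mathcal X$ be the set of real and imaginary parts of the fundamental characters of $K^{\mathbb C}$.*

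(i) *For $K=\mathrm U(n)$, $\mathrm{SU}(n)$, $\mathrm{Sp}(1)$, $\mathrm{SO}(3)$, the set $\mathcal X$ generates $\mathbb R[T^{\mathbb C}/W]$ as a Poisson algebra. Indeed, $\mathcal X$ and the brackets of pairs of its members generate it as an ordinary algebra.*

(ii) *For $K=\mathrm{Sp}(n)$ and $\mathrm{SO}(2n+1)$ with $n\ge2$, and for $K=G_2$, the function $\nu$ does not lie in the Poisson algebra generated by $\mathcal X$.*

(iii) *For the groups in* (ii), *$\mathcal X\cup\{\nu\}$ generates $\mathbb R[T^{\mathbb C}/W]$ as a Poisson algebra.*

For $\mathrm U(n)$ we count $\det^{-1}$ among the fundamental characters, as is necessary already for $n=1$. The version without $\det^{-1}$ spelled out in [5], which concerns bisymmetric polynomials, is proved at the same time.

The argument in [5] for the unitary groups quotes the classical generation theorem for bisymmetric functions and then passes from $\mathrm U(n)$ to $\mathrm{SU}(n)$ by means of Dirac brackets. We keep the power sums used there, but need only one bracket identity and one short induction. These cover both groups and every bi-invariant metric at once (Section 2). Statement (ii) follows from evaluation at two points where all brackets vanish (Section 3). The same device settles the cases $E_6$, $E_7$, $E_8$ left open in [5]. Statement (iii) is proved in Section 4.

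Several ingredients have precedents. The bracket of power sums appears in [5] (Theorems 3.4.2 and 3.8.2). It is also Goldman's bracket [4] for the two-torus, as worked out by Sikora [6]. Lemma 2.1 is classical, cf. [8], and the induction that proves it is the one used in [6]. For Weyl groups of classical type, Wallach [7] proved the linear analogue of the assertion, with the Lie algebra of $T^{\mathbb C}$ in place of $T^{\mathbb C}$. The obstruction found here comes from torsion points of $T$ and has no linear counterpart. The extra generator $\nu$ is analogous to the third generator of the skein algebra of the torus [3]. None of these results is assumed below. We use only standard facts about characters and root systems [1], [2].

## 1. The real coordinate ring and its Poisson bracket

**(1.1) The ring.** Let $E=\mathbb C[T^{\mathbb C}]$, with its basis of characters $e^\lambda$. The complexification of $\mathbb R[T^{\mathbb C}]$ is
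$$A=E\otimes\overline E,$$
with basis $e^\lambda\,\overline e^{\,\mu}$. Thus $A$ is a Laurent polynomial ring in which the coordinates and their conjugates are independent variables, cf. [5] (4.2.3).

Let $R=E^W$. For the groups under discussion, $R$ is generated by the fundamental characters ([2], Ch. VI). For $\mathrm{SO}(2n+1)$ these are, as in [5], the characters of the first $n$ exterior powers of the defining representation.

Let $B\subseteq A^W$ be the complex Poisson subalgebra generated by $R$ and $\overline R$. It is the complexification of the real Poisson algebra generated by $\mathcal X$. The assertion of [5] therefore says that $B=A^W$.

**(1.2) The bracket.** Write $[f,g]=\frac i2\{f,g\}$. The Kähler structure of $T^{\mathbb C}$ is the flat one determined by the inner product $\langle\cdot,\cdot\rangle$ on the Lie algebra $\mathfrak t$ of $T$. In orthonormal logarithmic coordinates $w_j$ we thus have $[w_j,\overline w_k]=\delta_{jk}$, whence
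$$[e^\lambda,\overline e^{\,\mu}]=\langle\lambda,\mu\rangle\,e^\lambda\overline e^{\,\mu},\qquad [E,E]=[\overline E,\overline E]=0.\tag{1.2.1}$$
Rescaling the metric has no effect on the theorem.

**(1.3) Power sums.** In each case $E$ is generated by characters $z_j^{\pm1}=e^{\pm\varepsilon_j}$ ($1\le j\le n$). After rescaling, $\langle\varepsilon_j,\varepsilon_k\rangle=\delta_{jk}-\theta$, with the following data.

| $K$ | relation | $W$ | $\theta$ |
|---|---|---|---|
| $\mathrm U(n)$ | none | $S_n$ | any number $<1/n$ |
| $\mathrm{SU}(n)$ | $z_1\cdots z_n=1$ | $S_n$ | $1/n$ |
| $\mathrm{Sp}(n)$, $\mathrm{SO}(2n+1)$ | none | $(\mathbb Z/2)^n\rtimes S_n$ | $0$ |
| $G_2$ (with $n=3$) | $z_1z_2z_3=1$ | $S_3\times\{1,\iota\}$ | $1/3$ |

Here $S_n$ permutes the $z_j$, the $j$-th copy of $\mathbb Z/2$ inverts $z_j$, and $\iota$ inverts all the $z_j$.

For $u=(a,b)\in\mathbb Z^2$ let
$$x_j^u=z_j^a\overline z_j^{\,b},\qquad \tau_u=\sum_{j=1}^n x_j^u .$$
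By (1.2.1), $[x_j^u,x_k^v]=\det(u,v)(\delta_{jk}-\theta)\,x_j^ux_k^v$. Summation over $j$ and $k$ yields
$$[\tau_u,\tau_v]=\det(u,v)\,(\tau_{u+v}-\theta\,\tau_u\tau_v).\tag{1.3.1}$$
For the groups in the last two rows we also write
$$c_u=\tau_u+\tau_{-u},\qquad d_u=\tau_u-\tau_{-u}.$$
Then $c_u\in A^W$ and $\nu=c_{(1,1)}$. Four applications of (1.3.1) give
$$[c_u,c_v]=\det(u,v)\,(c_{u+v}-c_{u-v}-\theta\,d_ud_v).\tag{1.3.2}$$

## 2. The groups $\mathrm U(n)$ and $\mathrm{SU}(n)$

Let $F$ be a commutative unital $\mathbb C$-algebra. For $f\in F$, let $f^{(j)}\in F^{\otimes n}$ denote $f$ placed in the $j$-th factor.

**Lemma 2.1.** *The sums $\sum_jf^{(j)}$, for $f\in F$, generate the algebra $(F^{\otimes n})^{S_n}$.*

*Proof.* For $1\le k\le n$, let $m(f_1,\dots,f_k)=\sum f_1^{(j_1)}\cdots f_k^{(j_k)}$, the sum being over pairwise distinct indices. Those with $k=n$ span the invariants, and those with $k=1$ are the proposed generators. Induction on $k$ applies because
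$$m(f_1,\dots,f_k)=m(f_1,\dots,f_{k-1})\,m(f_k)-\sum_{i<k}m(f_1,\dots,f_if_k,\dots,f_{k-1}).\qquad\square$$

*Proof of statement* (i). Let $K=\mathrm U(n)$ or $\mathrm{SU}(n)$, and let $F=\mathbb C[z^{\pm1},\overline z^{\pm1}]$. The obvious map $F^{\otimes n}\to A$ is onto. By averaging, it is onto on $S_n$-invariants. Hence the $\tau_{(a,b)}$ generate $A^W$, by Lemma 2.1. Now $\tau_{(a,0)}\in R$ and $\tau_{(0,b)}\in\overline R$, while for $ab\ne0$ formula (1.3.1) reads
$$\tau_{(a,b)}=\frac1{ab}\,[\tau_{(a,0)},\tau_{(0,b)}]+\theta\,\tau_{(a,0)}\tau_{(0,b)}.$$
Thus $R$, $\overline R$ and $[R,\overline R]$ generate $A^W$ as an algebra. By the Leibniz rule, only the brackets of fundamental characters with conjugates of fundamental characters are needed.

For $\mathrm{Sp}(1)$ and $\mathrm{SO}(3)$, the torus, the Weyl group action and, up to scale, the bracket are those of $\mathrm{SU}(2)$. $\square$

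For $K=\mathrm U(n)$ we may equally take $F=\mathbb C[z,\overline z]$ and $a,b\ge0$. The same proof then shows that the elementary symmetric polynomials, their conjugates, and their brackets generate $\mathbb C[z_1,\dots,z_n,\overline z_1,\dots,\overline z_n]^{S_n}$. This is the version without $\det^{-1}$.

## 3. An obstruction to Poisson generation

Identify $A$ with the ring of regular functions on $T^{\mathbb C}\times T^{\mathbb C}$ by letting $e^\lambda\overline e^{\,\mu}$ take the value $e^\lambda(s)e^\mu(t)$ at $(s,t)$. The group $W$ acts diagonally, and the bracket is given by a bivector field.

**Proposition 3.1.** *Let $K$ be any compact connected Lie group, and let $s,s'\in T$ lie in the same $W$-orbit. Suppose both are fixed by a subgroup $H\subseteq W$ that fixes no non-zero vector of $\mathfrak t$. Then*
$$f(s,s)=f(s,s')\quad\text{for every } f\in B.$$
*If $s\ne s'$, it follows that $B\ne A^W$.*

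*Proof.* The group $H$ fixes the points $(s,s)$ and $(s,s')$. At either point the cotangent space is, as an $H$-module, the dual of $\mathfrak t^{\mathbb C}\oplus\mathfrak t^{\mathbb C}$, so it has no non-zero invariants. The differential of any $f\in A^W$ therefore vanishes at both points, and so does the bracket of any two members of $A^W$. Consequently
$$\{f\in A^W;\ f(s,s)=f(s,s')\}$$
is a Poisson subalgebra. It contains $R$, whose members depend only on the first argument. It contains $\overline R$, whose members depend only on the $W$-orbit of the second. Hence it contains $B$.

If $s\ne s'$, the two points lie in different $W$-orbits, and the invariants of a finite group separate its orbits. $\square$

*Proof of statement* (ii). In each case $W$ contains the inversion $\iota$ of $T$. Take $H=\{1,\iota\}$ and, in the coordinates $z_1,\dots,z_n$,
$$s=(1,-1,-1,\dots,-1),\qquad s'=(-1,1,-1,\dots,-1).$$
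For $G_2$, where $n=3$, both points satisfy $z_1z_2z_3=1$. They are fixed by $\iota$ and interchanged by a transposition, so Proposition 3.1 applies. But $\nu=\sum_j(z_j\overline z_j+z_j^{-1}\overline z_j^{-1})$ satisfies
$$\nu(s,s)=2n,\qquad \nu(s,s')=2n-8 .$$
Hence $\nu\notin B$. $\square$

The pair $(s,s')$ does not come from a point of the real manifold $T^{\mathbb C}$. This is immaterial: an expression for $\nu$ in terms of characters and iterated brackets would be an identity of Laurent polynomials, and would hold at $(s,s')$ too.

**Remark 3.2.** In [5] (4.1), (4.2), (4.6), the three families are deduced from the unitary case by restriction along the defining representation. Restriction, however, does not preserve brackets. For $\mathrm{Sp}(n)\subset\mathrm U(2n)$, with $\theta=0$, it sends $\tau_u$ to $c_u$. It thus sends $[\tau_{(1,0)},\tau_{(0,1)}]=\tau_{(1,1)}$ to $\nu$, whereas $[c_{(1,0)},c_{(0,1)}]=\nu-c_{(1,-1)}$. Statement (ii) agrees with the negative conclusion reached in [5] (4.4) for $\mathrm{Spin}(5)$, a group isomorphic to $\mathrm{Sp}(2)$.

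**Corollary 3.3.** *For $K$ of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, we have $B\ne A^W$.*

*Proof.* By the tables in [1], some simple root $\alpha$ has coefficient $3$ in the highest root. Let $\varpi$ be the corresponding fundamental coweight, and put $s=\exp(2\pi i\varpi/3)$ and $s'=s^{-1}$. Since $e^\alpha(s)$ is a primitive cube root of unity, $s\ne s'$.

The highest root and the simple roots other than $\alpha$ form a basis of $(\mathfrak t^{\mathbb C})^*$, and their characters are trivial on $s$. The reflections in these roots thus generate a group $H$ that fixes $s$ and $s'$ but no non-zero vector.

Finally, the longest element $w_0$ of $W$ sends $\varpi$ to $-\varpi$. Indeed, $w_0=-1$ except for $E_6$, and there the diagram symmetry $-w_0$ fixes $\alpha$, the only simple root with coefficient $3$. Hence $s'=w_0s$, and Proposition 3.1 applies. $\square$

## 4. Symplectic groups, odd orthogonal groups, and $G_2$

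Let $K$ be one of these groups, and let $C\subseteq A^W$ be the Poisson subalgebra generated by $B$ and $\nu$. We show first that $C$ contains every $c_u$, and then that $C=A^W$.

**(4.1) A module over the characters and their derivatives.** Write $z=z_1$, and let $\partial$ be the derivation of $E$ given by $\partial z_j=(\delta_{j1}-\theta)z_j$. By (1.2.1),
$$[h,\overline z^{\,b}]=b\,(\partial h)\,\overline z^{\,b}\qquad(h\in E,\ b\in\mathbb Z).$$
Let $D\subseteq E$ be the subalgebra generated by $R$ and $\partial R$.

**Lemma 4.1.1.** *The $D$-module $N=D+Dz$ contains $z^a$ for every $a\in\mathbb Z$.*

*Proof.* It suffices to show that $z^{-1}$ and $z^2$ lie in $N$, since $N$ is then stable under multiplication by $z^{\pm1}$.

For $\mathrm{Sp}(n)$ and $\mathrm{SO}(2n+1)$, the function $\delta=\partial c_{(1,0)}=z-z^{-1}$ lies in $D$. We have $z^{-1}=z-\delta$ and $z^2=1+\delta z$.

For $G_2$, write $f'=3\,\partial f$, and let
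$$p=\tau_{(1,0)},\quad q=\tau_{(-1,0)},\quad c=p+q,\quad d=p-q.$$
From $p'=3z-p$ and $q'=q-3z^{-1}$ we obtain
$$d=3(z-z^{-1})-c',\qquad d'=3(z+z^{-1})-c .$$
Since $c$ and $d^2$ lie in $R$, the algebra $D$ contains $d^2$, $dd'$, and
$$\alpha=3+c-c',\qquad\beta=3+c+c'.$$
Substitute $2p=\alpha-3+3(z-z^{-1})$ and $2q=\beta-3-3(z-z^{-1})$ into the equation $z^3-pz^2+qz-1=0$. The result is
$$z^2=-\alpha z+\beta+z^{-1}.$$
This identity and its products with $z^{\pm1}$ show that, modulo $N$,
$$z^2\equiv z^{-1},\qquad z^3\equiv-\alpha z^{-1},\qquad z^{-2}\equiv-\beta z^{-1}.$$
Using these congruences and $2c'=\beta-\alpha$, we find
$$\begin{aligned}
d^2&=9(z^2-2+z^{-2})-6c'(z-z^{-1})+c'^2&&\equiv 3(3-\alpha-2\beta)\,z^{-1},\\
dd'&=9(z^2-z^{-2})-3(\beta-3)z+3(\alpha-3)z^{-1}+cc'&&\equiv 3(\alpha+3\beta)\,z^{-1},\\
z\,dd'&=9(z^3-z^{-1})-3(\beta-3)z^2+3(\alpha-3)+cc'z&&\equiv-3(3\alpha+\beta)\,z^{-1}.
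\end{aligned}$$
The three left-hand sides lie in $N$, and $8d^2+5dd'-z\,dd'\equiv72\,z^{-1}$. Hence $z^{-1}\in N$, and then $z^2\in N$. $\square$

**(4.2) The power sums.**

**Proposition 4.2.1.** *Every $c_u$ lies in $C$.*

*Proof.* The functions $c_{(a,0)}$ and $c_{(0,b)}$ lie in $R$ and $\overline R$, respectively. Fix $b\ne0$. For $f\in E$, let $M_b(f)=\sum_{w\in W}w(f\overline z^{\,b})$. For $h\in R$ we have
$$h\,M_b(f)=M_b(hf),\qquad [h,M_b(f)]=b\,M_b\big((\partial h)f\big).$$
Hence $\{f\in E;\ M_b(f)\in C\}$ is a $D$-module.

Since $W$ permutes the $z_j^{\pm1}$ transitively, $M_b(z^a)$ is a positive multiple of $c_{(a,b)}$. In particular this module contains $1$, and it contains $z$ when $c_{(1,b)}\in C$. By Lemma 4.1.1,
$$c_{(1,b)}\in C\quad\Longrightarrow\quad c_{(a,b)}\in C\ \text{ for all } a.\tag{4.2.2}$$
Taking $b=1$, where $c_{(1,1)}=\nu$, we get $c_{(a,1)}\in C$ for all $a$. The algebra $C$ is stable under complex conjugation, so $c_{(1,b)}\in C$ for all $b$. A second application of (4.2.2) completes the proof. $\square$

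**(4.3) Proof of statement (iii).** Let $K=\mathrm{Sp}(n)$ or $\mathrm{SO}(2n+1)$. Then $A^W=(F^{\otimes n})^{S_n}$, where $F$ is the algebra spanned by the functions $z^a\overline z^{\,b}+z^{-a}\overline z^{\,-b}$. By Lemma 2.1 the $c_u$ generate $A^W$, whence $C=A^W$.

Let $K=G_2$. Since $z_1z_2z_3=1$, each monomial in $A$ has the form $x_1^ux_2^v$, and its sum over $S_3$ is $\tau_u\tau_v-\tau_{u+v}$. As $\tau_{(0,0)}=3$, the products $\tau_u\tau_v$ span $A^{S_3}$. Therefore $A^W$ is spanned by the functions
$$\tau_u\tau_v+\tau_{-u}\tau_{-v}=\tfrac12(c_uc_v+d_ud_v),$$
and it remains to show that $d_ud_v\in C$.

When $\det(u,v)\ne0$, this follows from (1.3.2) and Proposition 4.2.1, because $\theta=1/3$.

Otherwise, write $u=ku_0$ and $v=lu_0$ with $k,l\in\mathbb Z$ and $u_0\in\mathbb Z^2$. With $p$ and $q$ as in (4.1), we have $E^{S_3}=\mathbb C[p,q]$, and $\iota$ interchanges $p$ and $q$. Thus $R=\mathbb C[p+q,pq]$. Since
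$$c_{(2,0)}=(p+q)^2-2(p+q)-2pq,$$
the functions $c_{(1,0)}$ and $c_{(2,0)}$ generate $R$. In particular, $d_{(k,0)}d_{(l,0)}$ is a polynomial in them. The homomorphism $E\to A$ that sends $z_j$ to $x_j^{u_0}$ now exhibits $d_ud_v$ as a polynomial in $c_{u_0}$ and $c_{2u_0}$. Hence $d_ud_v\in C$. $\square$
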